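\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\ov}{ov}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}

\title{Agreement testing theorems of every arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

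\begin{document}
\maketitle

\begin{abstract}
We study agreement tests of arity $r$. Here a local function labels the $r$-element subsets of its domain, so the pieces to be glued are graphs or hypergraphs. We prove that such a test on a layered set system is sound under two spectral conditions, the main one being that the test graph conditioned on any one $r$-set has a spectral gap $\gamma$. A theorem of this kind was recently proved for $r=1$ by Kaufman and Pham. Higher arities had been treated on the complete complex and on a restricted class of high dimensional expanders. Our results include the following.
\begin{itemize}
\item For every fixed $r$, a characterization of the simplicial complexes on which the half-intersection test has constant exact soundness: they are those with $\gamma=\Omega(1)$. This covers the bases of every matroid and the top faces of one-sided high dimensional expanders.
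\item The optimal dependence on the gap. The soundness is $O_r(\gamma^{-r-1})$, and there are complexes on which it is $\Omega_r(\gamma^{-r-1})$. In particular the quadratic bound of Kaufman and Pham cannot be improved.
\item The STAV theorem of Dikstein and Dinur with one of its expansion assumptions removed and two others relaxed.
\end{itemize}
The main new tool is a way to choose a random edge of an arbitrary hypergraph that is stable under deletion of vertices.
\end{abstract}

\section{Introduction}

In an agreement test we are handed a local function $f_s$ for every set $s$ in some family. We sample two sets $s,s'$ together with a common subset $t$, and accept if $f_s$ and $f_{s'}$ coincide on $t$. The test is \emph{$c$-sound} if, whenever it rejects with probability $\eps$, some global function $G$ satisfies
\[
\Pr_s[f_s\neq G|_s]\le c\,\eps .
\]
This notion is exact: a set $s$ counts as an error even if $f_s$ is wrong in a single place.

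Most work concerns local functions that label points. We consider local functions $f_s:\binom sr\to\Sigma$ and call $r$ the \emph{arity}. For $r=2$ the question is whether small graphs that usually match on their overlaps are induced subgraphs of one large graph. In general $f_s$ can be thought of as the list of coefficients of a polynomial of degree $r$. Dinur, Filmus and Harsha \cite{DFH} introduced these tests and used them to transfer structure theorems to the biased hypercube.

\paragraph{Why higher arity is harder.}
One can regard the $r$-sets as the points of a new ground set, but then $t$ is a poor sample of $s$. If all the errors of $f_s$ pass through one vertex, they all disappear when $t$ misses that vertex. The number of errors inside $t$ is therefore not concentrated, however large it is. The theorem of Kaufman and Pham \cite{KP} assumes such concentration, and so does not apply.

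\subsection*{Main Results}

Our main theorem (Theorem~\ref{thm:main}) gives two sufficient conditions for the soundness of a test of any arity on a layered set system. We begin with its consequences for simplicial complexes. Throughout, a \emph{$j$-face} is a face with $j$ points. The \emph{$(k,\ell)$-test} samples an $\ell$-face $t$ and then two independent $k$-faces containing it.

\begin{theorem}[Agreement on complexes; short version of Theorem~\ref{thm:complex}]\label{thm:intro}
Let $X$ be a weighted simplicial complex whose top faces have even size $k\ge4r$. Let $\gamma<1$ be the least spectral gap of the $(k,k/2)$-test graph conditioned on an $r$-face. The best soundness constant $c$ of this test at arity $r$, over all alphabets, satisfies
\[
\frac{2^r}{\sqrt{8\gamma}}\;\le\; c\;\le\;\frac8\gamma\Big(\frac{18r}{\gamma}\Big)^r .
\]
\end{theorem}

Nothing is assumed about the other links of $X$, and no faces above the tested ones are needed. The gap is a constant for the bases of any matroid and for any $\frac1k$-one-sided high dimensional expander, so these have soundness $(O(r))^r$ (Corollary~\ref{cor:hdx}). The main theorem also applies to systems that are not complexes, such as links of faces (Corollary~\ref{cor:nbr}).

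The exponent of $\gamma$ in the upper bound is the right one.

\begin{theorem}[Optimality; short version of Theorem~\ref{thm:lower}]
For every $r\ge1$ there are complexes with $\gamma\to0$ and $c=\Omega_r(\gamma^{-r-1})$.
\end{theorem}

Finally we return to the main theorem of Dikstein and Dinur \cite{DD19}, which concerns approximate agreement on four-layered systems called STAV structures.

\begin{theorem}[STAV structures; informal, see Theorem~\ref{thm:stav}]
The STAV agreement theorem holds without any assumption on the reach graph, and with any constant spectral gap in the ${}_vASA$-graphs in place of a second eigenvalue tending to zero.
\end{theorem}

\subsection*{Overview of the proof of the main theorem}

Let $G$ be the plurality function, and let $D_s$ be the hypergraph of $r$-sets on which $f_s$ differs from $G$. The spectral gap controls each $r$-set separately, and a union bound over them would lose a factor $\binom kr$. To avoid this loss we follow the scheme of Kaufman and Pham \cite{KP}. One picks a random \emph{witness} among the errors and applies the Poincar\'e inequality to the square roots of the witness probabilities. The scheme works if the probability of picking $e$ from the errors inside $t$ hardly depends on which $t\supseteq e$ was sampled. At arity one they give each of $m$ errors probability $1/(m+a)$ for a suitable $a$, and this is stable because $m$ is concentrated.

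Our contribution is a witness that is stable for \emph{every} hypergraph. We keep each vertex with probability $q$ and output a uniformly random surviving edge, if there is one. Deleting a vertex $x$ can only increase the probability of an edge that avoids $x$, and by a factor of at most $1/(1-q)$. On the other hand, it can only decrease the probability that there is any output. So the other edges gain no more than the edges through $x$ lose, and summed over all $x$ the loss is just $r$ times the total probability. This bounds the total sensitivity of the witness, whatever the hypergraph looks like.

\subsection*{More background and context}

Exact soundness at arity one was proved by Dinur and Steurer \cite{DS} for the complete complex, and by Dinur and Kaufman \cite{DK} for low skeletons of high dimensional expanders. Dikstein and Dinur \cite{DD19} reached the top faces of two-sided and of partite $\frac1{k^3}$-expanders. Kaufman and Mass \cite{KM} treated one-sided expanders whose vertex links are agreement expanders.

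The strongest result at arity one is that of Kaufman and Pham \cite{KP}. They assume a gap $\gamma$ conditioned on each point, and a variance bound for the number of points of a fixed set that fall in $t$. They obtain soundness $\frac8\gamma+\frac{64(1-\rho)}{\rho\gamma^2}$, where $\rho=|t|/|s|$, with applications to matroids, one-sided expanders and Grassmannians. For $r=1$ our upper bounds on complexes are theirs up to constants. What is new here is every arity $r\ge2$, the matching lower bound for every $r\ge1$, and the strengthened STAV theorem.

At higher arity, Dinur, Filmus and Harsha \cite{DFH} proved soundness $O_{r,\ell/k}(1)$ for the complete complex. Their proof uses a reverse union bound with constant $2^{O(r^3)}$, which we improve to $2^{O(r\log r)}$ in Section~\ref{sec:rub}. Dikstein and Hopkins \cite{DH} used reverse hypercontractivity to prove a higher arity agreement theorem for what they call nice complexes. The basic examples of these are $2^{-k}$-two-sided expanders and $\sqrt k$-skeletons of one-sided expanders. Theorem~\ref{thm:intro} replaces such assumptions by one that is also necessary.

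We do not determine the dependence on $r$, which for constant $\gamma$ lies between $2^{\Omega(r)}$ and $2^{O(r\log r)}$. All our results concern the regime of high acceptance probability.

\section{Agreement Tests of Arity $r$}

\subsection{Layered systems}

All probability spaces are finite, and we condition only on events of positive probability. Standard facts are collected in Appendix~\ref{app}.

\begin{definition}[Layered system]
Let $U$ be a set of points, let $S$ be an index set, and let $1\le r\le\ell$. A \emph{layered system} is a distribution over triples $(s,t,s')$, with $s,s'\in S$ and $t\in\binom U\ell$, that is invariant under exchanging $s$ and $s'$. Let $V_s$ be the family of $r$-sets $e$ with $\Pr[e\subseteq t\mid s]>0$, and let $V=\bigcup_sV_s$.
\end{definition}

An \emph{ensemble} is a collection $f=\{f_s:V_s\to\Sigma\}_{s\in S}$. We write $f_s|_t$ for the restriction of $f_s$ to $\binom tr$, and $G|_s$ for the restriction of $G:V\to\Sigma$ to $V_s$. The rejection probability is
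\[
\rej(f)=\Pr\big[f_s|_t\ne f_{s'}|_t\big].
\]
The \emph{plurality function} maps $e\in V$ to a most likely value of $f_s(e)$ conditioned on $e\subseteq t$.

\subsection{Good systems}

\begin{definition}[Spectral gap]
A symmetric random pair $(s,s')$ has \emph{gap at least $\gamma$} if every real function $\phi$ satisfies $\frac12\E(\phi(s)-\phi(s'))^2\ge\gamma\Var\phi(s)$. We only consider values $\gamma\le1$.
\end{definition}

\begin{definition}[Tensorizing distribution]
A random $\ell$-set $t$ is \emph{$\alpha$-tensorizing} if for every $r$-set $e$ and every real function $F$ on subsets of $U$,
\[
\Var[F(t)\mid e\subseteq t]\le\alpha\,\E\Big[\sum_{x\in t\setminus e}\big(F(t)-F(t\setminus x)\big)^2\;\Big|\;e\subseteq t\Big].
\]
\end{definition}

This is the usual approximate tensorization of variance. It is trivial when $\ell=r$. When $\ell>r$, condition on $e\subseteq t$ and consider the walk that deletes a uniform $x\in t\setminus e$ and resamples $t$ given $t\setminus x$. Its Dirichlet form is $\E\Var[F(t)\mid t\setminus x]$, which is at most $\E(F(t)-F(t\setminus x))^2$. Hence
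\begin{equation}\label{eq:walk}
\text{if all these walks have gap at least }\tfrac1{\alpha(\ell-r)},\text{ then $t$ is $\alpha$-tensorizing.}
\end{equation}

\begin{definition}[A good system]
Let $0<\gamma\le1$ and $\alpha>0$. A layered system is \emph{$(\gamma,\alpha)$-good} if the following hold.
\begin{itemize}
\item[(H1)] For every $e\in V$, the pair $(s,s')$ conditioned on $e\subseteq t$ has gap at least $\gamma$.
\item[(H2)] For every $s\in S$, the set $t$ conditioned on $s$ is $\alpha$-tensorizing.
\end{itemize}
\end{definition}

\begin{example}[Simplicial complexes]\label{ex:complex}
Suppose that each $s$ is a $k$-set and $t$ is a uniform $\ell$-subset of it, with $\ell<k$. By \eqref{eq:walk} and Fact~\ref{fact:johnson}, condition (H2) holds with $\alpha=\frac{k-\ell+1}{k-r}$. So for complexes the only real assumption is (H1).
\end{example}

\subsection{Main theorem: agreement on good systems}

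\begin{theorem}[Agreement at every arity]\label{thm:main}
Let $f$ be an ensemble of arity $r$, over any finite alphabet, on a $(\gamma,\alpha)$-good system. Its plurality function $G$ satisfies
\begin{equation}\label{eq:main}
\Pr_{s,t}\big[f_s|_t\neq G|_t\big]\le\frac8\gamma\Big(1+\frac{5\alpha r}{\gamma}\Big)^r\rej(f).
\end{equation}
If moreover $\Pr[e\subseteq t\mid s]\ge\rho$ for all $s$ and all $e\in V_s$, then $\Pr_s[f_s\ne G|_s]$ is at most $1/\rho$ times this bound.
\end{theorem}

\section{Proof of Main Theorem}

We state three lemmata, deduce the theorem from them, and then prove them. For an $r$-uniform hypergraph $D$ on $U$ and a set $R\subseteq U$, let $D[R]$ be the set of edges contained in $R$, and let $D-x=D[U\setminus x]$.

\begin{definition}[The witness]
Fix $0<q<1$, and let $R\subseteq U$ contain each point independently with probability $q$. Put
\[
w_D(e)=\E_R\Big[\frac{\one[e\in D[R]]}{|D[R]|}\Big],\qquad W(D)=\sum_ew_D(e)=\Pr_R\big[D[R]\ne\emptyset\big],
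\]
where $0/0=0$. Note that $q^r\le W(D)\le1$ whenever $D\neq\emptyset$.
\end{definition}

\begin{lemma}[Stability of the witness]\label{lem:stable}
For every $r$-uniform hypergraph $D$,
\[
\sum_{x\in U}\;\sum_{e\not\ni x}\Big(\sqrt{w_{D-x}(e)}-\sqrt{w_D(e)}\Big)^2\le\frac{rq}{4(1-q)}\,W(D).
\]
\end{lemma}

For a tensorizing $t$, it follows that the probability of the witness $e$ hardly depends on the choice of $t\supseteq e$.

\begin{lemma}[Small fluctuations]\label{lem:fluct}
Let $t$ be $\alpha$-tensorizing and let $D$ be an $r$-uniform hypergraph. Put $\psi(t,e)=\sqrt{w_{D[t]}(e)}$ and $\phi(e)=\E[\psi(t,e)\mid e\subseteq t]$, and let
\[
\sM=\E W(D[t]),\qquad \sF=\E\sum_{e\subseteq t}(\psi(t,e)-\phi(e))^2 .
\]
Then $\E\sum_{e\subseteq t}\phi(e)^2=\sM-\sF$ and $\sF\le\frac{\alpha rq}{4(1-q)}\sM$.
\end{lemma}

The last lemma isolates the spectral step in the argument of \cite{KP}. We state it abstractly because it is used again in Section~\ref{sec:stav}. For $\sigma\in\Sigma$, let $\mathbf u_\sigma$ be the corresponding unit vector in $\mathbb R^\Sigma$.

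\begin{lemma}[Gluing]\label{lem:glue}
Let $(s,t,s',v)$ be random and symmetric in $s,s'$, and suppose that $(s,s')$ has gap at least $\gamma$ conditioned on each value of $v$. Given labels $f_s(v)\in\Sigma$, let $G(v)$ be a most likely value of $f_s(v)$ conditioned on $v$. Let $\phi(s,v)$ and $\psi(s,t,v)$ be real functions, where $\phi(s,v)=0$ whenever $f_s(v)=G(v)$. Then
\[
\gamma\,\E\phi(s,v)^2\le8\,\E\big(\phi(s,v)-\psi(s,t,v)\big)^2+2\,\E\big\|\psi(s,t,v)\mathbf u_{f_s(v)}-\psi(s',t,v)\mathbf u_{f_{s'}(v)}\big\|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $q$ by $\frac q{1-q}=\frac\gamma{5\alpha r}$, so that $\frac1q=1+\frac{5\alpha r}\gamma$. Let $D_s=\{e\in V_s:f_s(e)\ne G(e)\}$, and put
\[
\psi(s,t,e)=\sqrt{w_{D_s[t]}(e)},\qquad\phi(s,e)=\E[\psi(s,t,e)\mid s,\ e\subseteq t].
\]
Both vanish when $f_s(e)=G(e)$. Let
\begin{align*}
\sM&=\E W(D_s[t]),\qquad\qquad \sF=\E\sum_{e\subseteq t}\big(\psi(s,t,e)-\phi(s,e)\big)^2,\\
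\sR&=\E\sum_{e\subseteq t}\big\|\psi(s,t,e)\mathbf u_{f_s(e)}-\psi(s',t,e)\mathbf u_{f_{s'}(e)}\big\|^2 .
\end{align*}
By (H2) we may apply Lemma~\ref{lem:fluct} for each $s$. Averaging over $s$ gives
\[
\E\sum_{e\subseteq t}\phi(s,e)^2=\sM-\sF,\qquad\sF\le\frac\gamma{20}\sM .
\]

If the test accepts $(s,t,s')$, then $D_s[t]=D_{s'}[t]$ and the labels inside $t$ coincide, so the sum in $\sR$ is zero. If it rejects, then since $\psi\geq 0$ the sum is at most $W(D_s[t])+W(D_{s'}[t])\le2$. Thus $\sR\le2\rej(f)$.

Now let $v$ be a uniform $r$-subset of $t$. Conditioning on $v=e$ gives $(s,t,s')$ the same law as conditioning on $e\subseteq t$, so Lemma~\ref{lem:glue} applies by (H1). After multiplication by $\binom\ell r$ it reads $\gamma(\sM-\sF)\le8\sF+2\sR$. Therefore
\[
\gamma\sM\le9\sF+2\sR\le\tfrac9{20}\gamma\sM+4\rej(f),
\]
and so $\sM\le8\rej(f)/\gamma$. Since $\sM\ge q^r\Pr[D_s[t]\ne\emptyset]$, this proves \eqref{eq:main}.

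For the last assertion, if $D_s\neq\emptyset$ then any one of its edges lies in $t$ with probability at least $\rho$.
\end{proof}

\subsection{Proof of the Lemmata}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Fix $x$ and an edge $e\in D$ avoiding $x$. Sets $e\notin D$ contribute nothing. Consider the random variable $\one[e\in D[R]]/|D[R]|$. Conditioned on $x\notin R$, its mean is $w_{D-x}(e)$. Adding $x$ to $R$ leaves the numerator unchanged and cannot decrease the denominator. So conditioned on $x\in R$, its mean lies between $0$ and $w_{D-x}(e)$. Writing $a=w_D(e)>0$ and $b=w_{D-x}(e)$, we get $(1-q)b\le a\le b$, and hence
\[
(\sqrt b-\sqrt a)^2=\frac{(b-a)^2}{(\sqrt a+\sqrt b)^2}\le\frac{b-a}{4a}\,(b-a)\le\frac q{4(1-q)}\,(b-a).
\]
Next, $W(D-x)\le W(D)$ because $D-x\subseteq D$. Therefore
\[
\sum_{e\not\ni x}\big(w_{D-x}(e)-w_D(e)\big)=W(D-x)-W(D)+\sum_{e\ni x}w_D(e)\le\sum_{e\ni x}w_D(e).
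\]
The sum of the right hand side over all $x$ is $rW(D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fluct}]
We have $\sM=\E\sum_{e\subseteq t}\psi(t,e)^2$ and $\sF=\sum_e\Pr[e\subseteq t]\Var[\psi(t,e)\mid e\subseteq t]$, which gives the identity. For each $e$, apply the tensorization inequality to $F(y)=\sqrt{w_{D[y]}(e)}$. As $D[t\setminus x]=D[t]-x$, we obtain
\[
\sF\le\alpha\,\E\sum_{e\subseteq t}\;\sum_{x\in t\setminus e}\Big(\sqrt{w_{D[t]}(e)}-\sqrt{w_{D[t]-x}(e)}\Big)^2 .
\]
Now apply Lemma~\ref{lem:stable} to $D[t]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Condition on $v$ and fix $\sigma\neq G(v)$. The function $\phi_\sigma(s)=\phi(s,v)\one[f_s(v)=\sigma]$ is supported on an event of probability at most $\frac12$. By Cauchy--Schwarz, $\Var\phi_\sigma\ge\frac12\E\phi_\sigma^2$. The gap then gives $\E(\phi_\sigma(s)-\phi_\sigma(s'))^2\ge\gamma\E\phi_\sigma^2$. Summing over $\sigma$ and averaging over $v$,
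\[
\gamma\,\E\phi(s,v)^2\le\E\big\|\phi(s,v)\mathbf u_{f_s(v)}-\phi(s',v)\mathbf u_{f_{s'}(v)}\big\|^2 .
\]
Let $A$ and $B$ be the two expectations on the right hand side of the lemma. Replace $\phi$ by $\psi$ at $s$ and at $s'$. By symmetry and the triangle inequality in $L^2$, the last expression is at most $(2\sqrt A+\sqrt B)^2\le8A+2B$.
\end{proof}

\subsection{A reverse union bound}\label{sec:rub}

The witness also gives a short proof of the main technical lemma of \cite{DFH}. There it is proved for a uniform $\ell$-subset of $[n]$, with constant $2^{O_\beta(r^3)}$. In that setting we may take $\alpha=1$, by Example~\ref{ex:complex}.

\begin{corollary}
Let $t$ be $\alpha$-tensorizing, let $D$ be an $r$-uniform hypergraph, and let $Y$ be an event with $\Pr[Y\mid e\subseteq t]\ge\beta>0$ for all $e\in D$. Then
\[
\Pr\big[D[t]\ne\emptyset\big]\le\frac4\beta\Big(1+\frac{3\alpha r}{2\beta}\Big)^r\Pr[Y].
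\]
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:fluct} with $\frac q{1-q}=\frac{2\beta}{3\alpha r}$, so that $\sF\le\beta\sM/6$. Since $W\le1$ and $\psi^2\ge\frac12\phi^2-(\psi-\phi)^2$,
\[
\Pr[Y]\ge\E\Big[\one_Y\sum_{e\subseteq t}\psi(t,e)^2\Big]\ge\frac\beta2(\sM-\sF)-\sF\ge\frac\beta4\sM\ge\frac\beta4\,q^r\Pr\big[D[t]\neq\emptyset\big].\qedhere
\]
\end{proof}

\section{Agreement on Simplicial Complexes}

Let $X$ be a weighted complex with top faces of size $k$, and let $1\le r\le\ell<k$. The $(k,\ell)$-test is a layered system with $V_s=\binom sr$. Let $\gamma(X)$ be the largest $\gamma\le1$ for which (H1) holds, allowing the value $0$. Let $c(X)$ be the least constant for which the test is $c$-sound at arity $r$ over all finite alphabets. Put
\[
\rho=\binom\ell r\Big/\binom kr .
\]

\begin{theorem}[Agreement on complexes]\label{thm:complex}
With $\gamma=\gamma(X)$ we have
\[
c(X)\le\frac8{\rho\gamma}\Big(1+\frac{5r}\gamma\cdot\frac{k-\ell+1}{k-r}\Big)^r .
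\]
Conversely, if $\gamma<1$ then $c(X)\ge\dfrac1{\rho\sqrt{8\gamma}}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:main} together with Example~\ref{ex:complex}.

For the converse, take an $r$-face $e$ whose conditioned graph has gap exactly $\gamma$, and a set $B$ of top faces containing $e$ as in Fact~\ref{fact:cheeger}. Let $\beta=\Pr[s\in B\mid e\subseteq s]\in(0,\frac12]$. Define $f_s(e)=1$ for $s\in B$, and let all other labels be $0$. Every global function errs with probability at least $\beta\Pr[e\subseteq s]$. The test rejects with probability at most $\Pr[e\subseteq t]\cdot2\sqrt{2\gamma}\,\beta$, and $\Pr[e\subseteq t]=\rho\Pr[e\subseteq s]$.
\end{proof}

For $\ell=k/2$ and $r\le k/4$ we have $3^{-r}\le\rho\le2^{-r}$ and $k-\ell+1\le k-r$. This gives Theorem~\ref{thm:intro}.

\subsection{Agreement for One-Sided High Dimensional Expanders}

\begin{corollary}\label{cor:hdx}
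Suppose that the graph of the link of every $i$-face has second eigenvalue at most $\lambda_i\in[0,1)$, for $0\le i\le k-2$. Let $\kappa=\prod_i(1-\lambda_i)$. Then
\[
c(X)\le\frac{16}{\kappa\rho}\cdot\frac{k-r}{k-\ell}\cdot\Big(1+\frac{20r}\kappa\Big)^r .
\]
One may take $\kappa=1$ for the uniform distribution on the bases of a matroid, and $\kappa\ge1/3$ for a $\frac1k$-one-sided high dimensional expander.
\end{corollary}

\begin{proof}
Let $\beta=\frac{k-\ell}{k-r}\le1$, and work in the link of an $r$-face. By Fact~\ref{fact:AL}, the averaging operator from $j$-faces to $(j-1)$-faces has squared norm at most $1-\kappa/j$ on functions of mean zero. Composing these operators, the second eigenvalue of the conditioned test graph is at most
\[
\prod_{j=\ell-r+1}^{k-r}(1-\kappa/j)\le\exp(-\kappa\beta)\le1-\kappa\beta/2 .
\]
So $\gamma(X)\ge\kappa\beta/2$. Substitute this and $\frac{k-\ell+1}{k-r}\le2\beta$ in Theorem~\ref{thm:complex}. For matroids use Fact~\ref{fact:matroid}.
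\end{proof}

\subsection{Agreement on Links}

Our next system is the higher arity version of the neighborhood test of \cite{DD19}. Let $r<\ell$, $j\geq1$ and $j+\ell\le k$. For each $j$-face $z$ we are given a labeling $f_z$ of the $r$-faces of the link of $z$. The test samples an $\ell$-face $t$ and two independent $j$-faces $z,z'$ in the link of $t$, and compares $f_z|_t$ with $f_{z'}|_t$.

\begin{corollary}\label{cor:nbr}
If $X$ is a $\frac1{2j\ell}$-two-sided high dimensional expander, then the plurality function satisfies
\[
\Pr_{z,t}\big[f_z|_t\ne G|_t\big]\le11(1+14r)^r\rej(f).
\]
\end{corollary}

\begin{proof}
Conditioned on $e\subseteq t$, the walk $z\to t\setminus e\to z'$ consists of two steps of a complement walk in the link of $e$. By Fact~\ref{fact:swap} it has gap at least $\frac34$. Conditioned also on $z$, the set $t\setminus e$ is a random $(\ell-r)$-face in the link of $z\cup e$. By Fact~\ref{fact:AL} its down-up walk has gap at least $\frac1{\ell-r}(1-\frac1{2\ell})^\ell\ge\frac1{2(\ell-r)}$. By \eqref{eq:walk} the system is $(\frac34,2)$-good, and Theorem~\ref{thm:main} applies.
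\end{proof}

\section{The Optimal Dependence on the Gap}

\begin{theorem}\label{thm:lower}
Fix $r\ge1$. For every sufficiently large even $k$ there is a weighted complex $X$ whose $(k,k/2)$-test at arity $r$ satisfies
\[
\gamma(X)=\Omega_r(1/k)\qquad\text{and}\qquad c(X)=\Omega_r(k^{r+1}).
\]
\end{theorem}

Together with Theorem~\ref{thm:complex}, this shows that these complexes have $\gamma(X)=\Theta_r(1/k)$ and $c(X)=\Theta_r(\gamma(X)^{-r-1})$. In this section implicit constants may depend on $r$.

\paragraph{The complex.}
The points are $[k]\times\{0,+,-\}$, and a word $y\in\{0,+,-\}^k$ is identified with the face $\{(i,y_i):i\in[k]\}$. We only use words whose nonzero letters all have the same \emph{sign}. The test can pass from one sign to the other only through words with many zeros. Such words will be very rare overall, but common in the link of an all-zero $r$-face.

Let $b=\lceil\log_2\sqrt k\rceil$, and let $c_0>0$ be a small constant depending on $r$. Define $r=m_0<m_1<\dots<m_L=k-b$ by
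\[
m_{i+1}=m_i+\max\Big(1,\Big\lfloor c_0\sqrt{\min(m_i,k-m_i)}\Big\rfloor\Big),
\]
shortening the last step if necessary. For each $h$, there are $O(2^{h/2})$ indices with $2^h\le\min(m_i,k-m_i)<2^{h+1}$. So $L=O(\sqrt k)$.

Put $a_0=\sqrt k$ and $a_i=1$ for $i\ge1$. To sample a top face, choose a \emph{level} $i$ with probability $p_i$ proportional to $a_i/\binom{m_i}r$. Then choose a uniform sign, and a uniform word of that sign with exactly $m_i$ zeros.

\begin{lemma}\label{lem:lowergap}
$\gamma(X)=\Omega(1/k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f_y(e)$ be the sign of $y$ if all letters of $e$ are zero, and let $f_y(e)=0$ otherwise. The words $y$ and $-y$ are equally likely, and they give different labels to a common all-zero $r$-face. So every global function errs with probability at least $\frac12$.

The test can reject only if its two words have opposite signs, which forces all letters of $t$ to be zero. At level $i$ this requires $m_i\ge k/2$, and has probability at most $2^{-(k-m_i)}$. The normalizing constant of the $p_i$ is at least $\sqrt k$, so $p_i\le k^{-1/2}\binom{k/2}r^{-1}$ for these levels. Hence
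\[
\rej(f)\le k^{-1/2}\binom{k/2}r^{-1}\sum_{h\ge b}2^{-h}\le\frac2k\binom{k/2}r^{-1}=O(k^{-r-1}).
\]
Lemma~\ref{lem:lowergap} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lowergap}]
Fix an $r$-face $e$ with $j$ zeros, and condition on $e\subseteq t$. There remain $n=k-r$ coordinates, and $t$ reveals a uniform subset of $n'=k/2-r$ of them. The Dirichlet form of the walk is $\mathcal E(\phi)=\E\Var[\phi(y)\mid t]$.

Call a pair (level, sign) a \emph{class}. If $j<r$, only one sign occurs. The classes are the orbits of the permutations of the $n$ coordinates, and these permutations preserve the walk. So the walk preserves the space of functions of the class, as well as its orthogonal complement. We treat the two spaces separately.

\paragraph{Step 1: functions with mean zero on every class.}
Revealing more information can only decrease the expected conditional variance. Reveal the class and all letters except those in a uniform pair of coordinates outside $t$. Resampling this pair swaps its two letters with probability $\frac12$. By Fact~\ref{fact:johnson}, applied in each class, $\mathcal E(\phi)\ge\frac1{n-1}\E\phi^2$.

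\paragraph{Step 2: comparison with a path.}
Now let $\phi$ take the value $\phi_C$ on each class $C$. Let $\pi_C$ be the conditional probability of $C$, let $\nu_C$ be the law of $t$ given $C$, and let $\ov(C,C')=\sum_t\min(\nu_C(t),\nu_{C'}(t))$. Join classes of consecutive levels and equal sign by an edge. If $j=r$, join also the two classes of level $L$. The result is a path.

With $\bar\phi(t)=\E[\phi\mid t]$, we have $\mathcal E(\phi)=\sum_C\pi_C\sum_t\nu_C(t)(\phi_C-\bar\phi(t))^2$. Every class lies on at most two edges, and $(\phi_C-\bar\phi)^2+(\phi_{C'}-\bar\phi)^2\ge\frac12(\phi_C-\phi_{C'})^2$. Therefore
\begin{equation}\label{eq:path}
\mathcal E(\phi)\ge\frac14\sum_{\text{edges }CC'}\min(\pi_C,\pi_{C'})\,\ov(C,C')\,(\phi_C-\phi_{C'})^2 .
\end{equation}

We claim that $\ov\ge\frac12$ for levels $i$ and $i+1$ of equal sign. Given its number of zeros, $t$ has the same law in both classes. So it suffices to compare the hypergeometric laws $H_z$ of Claim~\ref{claim:hyp} for $z=m_i-j$ and $z=m_{i+1}-j$. If $m_{i+1}=m_i+1$, that claim bounds their total variation distance by $\frac12$. Otherwise $u=\min(m_i,k-m_i)$ is at least $4/c_0^2$. For small $c_0$, every intermediate $z$ then has $\min(z,n-z)\ge u-c_0\sqrt u-r\ge u/2$. The distance is thus at most $c_0\sqrt u\cdot C_0\sqrt{2/u}\le\frac12$.

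For the two classes of level $L$, the overlap is the probability that $t$ misses all $b$ nonzero letters. For large $k$ this is at least
\[
\Big(\frac{k/2-b}k\Big)^b\ge2^{-b-1}\ge\frac1{4\sqrt k}.
\]

\paragraph{Step 3: the gap of the path.}
Write $(m)_h=m(m-1)\cdots(m-h+1)$. The conditional probability of level $i$ is proportional to
\[
p_i\,(m_i)_j\,(k-m_i)_{r-j}\ \propto\ a_i\,\frac{(k-m_i)_{r-j}}{(m_i-j)_{r-j}},
\]
which is positive (as $b\geq r$) and non-increasing in $i$.

If $j<r$, index the classes by their level. By Cauchy--Schwarz, monotonicity and \eqref{eq:path},
\[
\Var\phi\le\sum_i\pi_i(\phi_i-\phi_0)^2\le L\sum_i\pi_i\sum_{1\le h\le i}(\phi_h-\phi_{h-1})^2\le L^2\sum_{h\ge1}\pi_h(\phi_h-\phi_{h-1})^2\le8L^2\,\mathcal E(\phi).
\]

If $j=r$, each class of level $i$ has probability $a_i/A$, where $A=2(\sqrt k+L)$. The reciprocals of the coefficients $\min(\pi_C,\pi_{C'})\ov(C,C')$ in \eqref{eq:path} therefore sum to at most $2L\cdot2A+4A\sqrt k=O(k)$. By Cauchy--Schwarz, $(\phi_C-\phi_{C'})^2\le O(k)\,\mathcal E(\phi)$ for any two classes.

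In both cases $\Var\phi\le O(k)\,\mathcal E(\phi)$.
\end{proof}

\section{Agreement on STAV Structures}\label{sec:stav}

We recall the setting of \cite{DD19}, in which the arity is one. We write $\eta$ for the parameter that is called $\gamma$ there. A \emph{STAV structure} consists of three distributions.
\begin{itemize}
\item A distribution over $(s,t,a,v)$ with $a\cup\{v\}\subseteq t\subseteq s$, in which $(a,v)$ is independent of $s$ given $t$.
\item A symmetric test distribution $(s,t,s')$ with the same $(s,t)$-marginal. We extend it by drawing $(a,v)$ given $t$.
\item A distribution over $(v,a,s,a')$, symmetric in $a,a'$, with the same $(v,a,s)$-marginal.
\end{itemize}
Let $\nu_s$, $\nu_a$ and $\nu_{s,a}$ denote the laws of $v$ conditioned on the subscript. We use the following assumptions, where $\eta>0$ and $0<\gamma\le1$.
\begin{itemize}
\item[(B1)] Conditioned on any $a$, every family $B$ of sets with $\Pr[s\in B]\le\frac12$ satisfies $\Pr[s\in B,\,s'\notin B]\ge\frac16\Pr[s\in B]$.
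\item[(B2)] Conditioned on any $(a,v)$, the graph of $(s,s')$ is a $\min(\frac13,\sqrt\eta)$-two-sided expander.
\item[(B3)] Conditioned on any $a$, the bipartite graph between $v$ and $(s,a')$ has second singular value at most $\sqrt\eta$.
\item[(B4)] Conditioned on any $v$, the pair $(a,a')$ has gap at least $\gamma$.
\end{itemize}

\begin{theorem}[STAV agreement under weaker assumptions]\label{thm:stav}
Assume (B1)--(B4). Let $\{f_s:s\to\Sigma\}$ satisfy $\rej(f)\le\eps$ and the surprise bound
\[
\Pr\big[f_s|_a=f_{s'}|_a\text{ and }f_s(v)\ne f_{s'}(v)\big]=O(\eta\eps).
\]
Then there is a global function $G$ such that for every $\delta>0$,
\begin{equation}\label{eq:stav}
\Pr_{s,a}\big[\nu_{s,a}(f_s\ne G)\ge\delta\big]=O\Big(\frac1\gamma\Big(1+\frac\eta{\gamma\delta}\Big)\eps\Big).
\end{equation}
The same bound holds for $\Pr_s[\nu_s(f_s\neq G)\ge\delta]$, provided that $\nu_s(D)\ge\delta$ always implies $\Pr_{a\mid s}[\nu_{s,a}(D)\ge\delta/3]\ge\frac13$.
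\end{theorem}

\paragraph{Comparison with \cite{DD19}.}
Conditions (B1) and (B3) follow from their (A2a) and (A3b). Their (A2b) asks for $\eta$-expansion in (B2), where $\eta<\frac13$. Their (A3a) asks for $\eta$-expansion in (B4), which gives $\gamma\ge\frac23$. Their (A1), the expansion of the graph between $a$ and $v$, is not needed.

The final proviso is their sampler assumption (A4($r$)). It also holds when $\nu_{s,a}\le2\nu_s$, which is their (A4) with $\nu_{s,a}$ being $\nu_s$ conditioned on the reach of $a$. Indeed, $\nu_{s,a}(D)$ then has mean $\nu_s(D)$ and is at most twice its mean. So the case $\gamma=\frac23$ of Theorem~\ref{thm:stav} recovers their main theorem.

\medskip
We use a version of the theorem of \cite{KP} that tolerates small disagreements. Its proof is theirs, with one additional estimate at the end. Put
\[
\theta=16\eta/\gamma,\qquad\omega(x)=\frac x{x+\theta}.
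\]
The function $\omega$ is increasing, concave and subadditive on $[0,\infty)$, and $\omega(x)\le\min(1,x/\theta)$.

\begin{proposition}\label{prop:robust}
In the setting of Lemma~\ref{lem:glue}, suppose that $v$ is independent of $(s,s')$ given $t$. Let $\nu_s,\nu_t$ be the conditional laws of $v$, and suppose that $\Var[\nu_t(D)\mid s]\le\eta\,\nu_s(D)$ for all $s$ and all sets $D$. Then
\[
\E\,\omega\big(\nu_s(f_s\ne G)\big)\le\frac{12}\gamma\,\E\,\omega\big(\nu_t(f_s\ne f_{s'})\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:stav}]
The first two steps build local popularity functions as in \cite{DD19}. The third glues them using Proposition~\ref{prop:robust}.

\paragraph{Step 1: popular restrictions.}
Let $h_a$ be a most likely value of $f_s|_a$ given $a$. Let $b_a$ and $b_{a,v}$ be the probabilities that $f_s|_a\ne h_a$, conditioned on $a$ and on $(a,v)$ respectively. Applying (B1) to the family of sets with each unpopular value, and summing, gives $\E b_a\le6\eps$. By (B3), $\Var[b_{a,v}\mid a]\le\eta b_a$. So by Chebyshev's inequality,
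\begin{equation}\label{eq:cheb}
\Pr\big[b_a\le\tfrac1{16}\text{ and }b_{a,v}>\tfrac18\big]=O(\eta\eps).
\end{equation}
Call $(s,a)$ \emph{good} if $f_s|_a=h_a$ and $b_a\le\frac1{16}$. By Markov's inequality, $(s,a)$ is good with probability $1-O(\eps)$.

\paragraph{Step 2: the functions $g_a$.}
Condition on $(a,v)$. Let $C_\sigma=\{s:f_s|_a=h_a,\ f_s(v)=\sigma\}$, and let $g_a(v)$ be a label $\sigma$ maximizing the probability of $C_\sigma$. Let $N$ be the union of the other sets $C_\sigma$, and let $n$ be its probability. Let $\xi_{a,v}$ be the conditional probability of the surprise event.

Suppose that $b_{a,v}\le\frac18$. Each $C_\sigma\subseteq N$ has probability at most $\frac12$, so by (B2) the walk leaves it with conditional probability at least $\frac13$. Such a step is either a surprise or ends at a set $s'$ with $f_{s'}|_a\neq h_a$. By the expander mixing lemma,
\[
\frac n3\le\xi_{a,v}+nb_{a,v}+\sqrt{\eta nb_{a,v}}\le\xi_{a,v}+\frac n8+\frac n8+2\eta b_{a,v}.
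\]
Thus $n\le12\xi_{a,v}+24\eta b_{a,v}$. Averaging over $(a,v)$ and using \eqref{eq:cheb},
\begin{equation}\label{eq:ga}
\Pr\big[(s,a)\text{ is good and }f_s(v)\ne g_a(v)\big]=O(\eta\eps).
\end{equation}

\paragraph{Step 3: gluing.}
Sample $(v,a,s,a')$, put $\tau=(s,\{a,a'\})$, and let $\nu_\tau$ be the law of $v$ given $\tau$. By symmetry, $v$ is independent of the ordered pair $(a,a')$ given $\tau$. We apply Proposition~\ref{prop:robust} to the tuple $(a,\tau,a',v)$ and the labels $g_a(v)$. Its hypotheses hold by (B3) and (B4).

Bound $\omega(x)$ by $1$ when $(s,a)$ is not good, and by $x/\theta\le x/\eta$ when it is. Then \eqref{eq:ga} gives
\[
\E\,\omega\big(\nu_\tau(f_s\ne g_a)\big)=O(\eps),\qquad\E\,\omega\big(\nu_{s,a}(f_s\ne g_a)\big)=O(\eps).
\]
The first bound, symmetry and subadditivity give $\E\omega(\nu_\tau(g_a\ne g_{a'}))=O(\eps)$. So the proposition yields $G$ with $\E\omega(\nu_a(g_a\ne G))=O(\eps/\gamma)$. By concavity, $\E\omega(\nu_{s,a}(g_a\neq G))=O(\eps/\gamma)$ as well. Adding the second bound,
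\[
\E\,\omega\big(\nu_{s,a}(f_s\ne G)\big)=O(\eps/\gamma),
\]
and \eqref{eq:stav} follows from Markov's inequality. Under the proviso, $\Pr_s[\nu_s(f_s\ne G)\ge\delta]$ is at most three times the left hand side of \eqref{eq:stav} at $\delta/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Write $d=\nu_s(f_s\ne G)$, $y=\nu_t(f_s\ne G)$, $y'=\nu_t(f_{s'}\ne G)$ and $\Delta=\nu_t(f_s\ne f_{s'})$. Apply Lemma~\ref{lem:glue} with
\[
\phi(s,v)=\frac{\one[f_s(v)\ne G(v)]}{\sqrt{d+\theta}},\qquad\psi(s,t,v)=\frac{\one[f_s(v)\ne G(v)]}{\sqrt{y+\theta}} .
\]
Then $\E\phi^2=\E\omega(d)$. Given $(s,t)$, the mean of $(\phi-\psi)^2$ is
\[
\frac{y\,(y-d)^2}{(y+\theta)(d+\theta)\big(\sqrt{y+\theta}+\sqrt{d+\theta}\big)^2}\le\frac{(y-d)^2}{(d+\theta)^2}.
\]
Since $\E[y\mid s]=d$, the variance assumption gives $\E(\phi-\psi)^2\le\frac\eta\theta\E\omega(d)=\frac\gamma{16}\E\omega(d)$.

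To bound the last term of Lemma~\ref{lem:glue}, fix $(s,t,s')$, say with $y\le y'$. The elements with $f_s(v)\ne f_{s'}(v)$ contribute at most
\[
\frac{\min(\Delta,y)}{y+\theta}+\frac{\min(\Delta,y')}{y'+\theta}\le2\omega(\Delta).
\]
Since $y'-y\le\Delta$, the remaining elements contribute at most
\[
y\Big(\frac1{\sqrt{y+\theta}}-\frac1{\sqrt{y'+\theta}}\Big)^2\le\Big(1-\sqrt{\frac{y+\theta}{y'+\theta}}\Big)^2\le\frac{y'-y}{y'+\theta}\le\omega(\Delta).
\]
Altogether $\gamma\E\omega(d)\le\frac\gamma2\E\omega(d)+6\E\omega(\Delta)$, which is the claim.
\end{proof}

\appendix
\section{Standard Definitions and Claims}\label{app}

A \emph{weighted complex} is a distribution over $k$-sets, called top faces. A random $j$-face is a uniform $j$-subset of a random top face. The \emph{link} of a face $z$ is the law of $s\setminus z$ given $z\subseteq s$. The \emph{graph} of a complex is its distribution on $2$-faces. A graph is a $\lambda$-one-sided expander if the nontrivial eigenvalues of its random walk are at most $\lambda$, and a $\lambda$-two-sided expander if their absolute values are. A complex is a \emph{$\lambda$-one-sided (two-sided) high dimensional expander} if this holds for the graph of the link of every face of size at most $k-2$.

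\begin{fact}[Johnson graph]\label{fact:johnson}
Let $1\le m<n$. The least nonzero Laplacian eigenvalue of the Johnson graph on $\binom{[n]}m$ is $n$. Hence the walk that deletes a uniform element and then adds a uniform missing one (possibly the same) has gap $\frac n{m(n-m+1)}$. The walk that picks a uniform pair of coordinates and swaps them with probability $\frac12$ has gap $\frac1{n-1}$.
\end{fact}

\begin{fact}[Cheeger's inequality]\label{fact:cheeger}
If a symmetric pair $(s,s')$ has gap exactly $\gamma$, there is a set $B$ with $0<\Pr[s\in B]\le\frac12$ and $\Pr[s\in B,\,s'\notin B]\le\sqrt{2\gamma}\Pr[s\in B]$.
\end{fact}

\begin{fact}[Alev and Lau \cite{AL}]\label{fact:AL}
Suppose that the graph of the link of every $i$-face has second eigenvalue at most $\lambda_i$. Then the down-up walk on $j$-faces through $(j-1)$-faces has gap at least $\frac1j\prod_{i=0}^{j-2}(1-\lambda_i)$.
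\end{fact}

\begin{fact}[Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}]\label{fact:matroid}
The uniform distribution on the bases of a matroid is a $0$-one-sided high dimensional expander.
\end{fact}

\begin{fact}[Dikstein and Dinur \cite{DD19}]\label{fact:swap}
The complement walk is the bipartite graph obtained by splitting a random $(i+j)$-face uniformly into an $i$-face and a $j$-face. In a $\lambda$-two-sided high dimensional expander with $i+j\le k$, its second singular value is at most $ij\lambda$.
\end{fact}

\begin{claim}\label{claim:hyp}
Let $n/3\le n'\le n/2$, and let $H_z$ be the number of elements of $[z]$ in a uniform $n'$-subset of $[n]$. For $0\le z<n$, the total variation distance between $H_z$ and $H_{z+1}$ is at most
\[
\min\Big(\frac12,\ \frac{C_0}{\sqrt{\min(z,n-z)}}\Big),
\]
where $C_0$ is an absolute constant.
\end{claim}

\begin{proof}
Using the same subset for both, $H_{z+1}-H_z\in\{0,1\}$, and it equals $1$ with probability $n'/n\le\frac12$. This gives the first bound. The likelihood ratio
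\[
\frac{\Pr[H_{z+1}=a]}{\Pr[H_z=a]}=\frac{(z+1)(n-z-n'+a)}{(z+1-a)(n-z)}
\]
increases with $a$. So the distance equals $\max_a(\Pr[H_{z+1}>a]-\Pr[H_z>a])$, which by the coupling is at most $\max_a\Pr[H_z=a]$. It is standard that the largest atom of a hypergeometric law is $O(1/\sqrt{\Var H_z})$, and here $\Var H_z\ge\frac19\min(z,n-z)$.
\end{proof}

\end{document}
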